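\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\comp}[1]{\mathrm{Comp}(#1)}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\mathbin{\square}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Topological Dynamics of Oligomorphic Groups\\ with Trivial Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an $\omega$-categorical directed graph which has no algebraicity and weakly eliminates imaginaries, but in which a single vertex has infinite Ramsey degree. Its automorphism group has non-metrizable universal minimal flow, fails the generic point property, and has no amenable oligomorphic subgroup. The construction also shows that every closed oligomorphic group with these two geometric properties contains another one, with the same orbits on $n$-tuples for any prescribed $n$, whose universal minimal flow is not metrizable.
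\end{abstract}

\section{Introduction}

A \emph{flow} of a topological group $G$ is a compact Hausdorff space with a continuous $G$-action. It is \emph{minimal} if it has no proper subflow. One minimal flow, the \emph{universal minimal flow} $M(G)$, maps onto all the others, and a basic question about a Polish group is whether this flow is metrizable. For closed subgroups of $S_\infty$, Zucker [Z], extending the work of Kechris, Pestov and Todor\v{c}evi\'c [KPT], showed that the question is a combinatorial one.

\begin{theorem}[{[Z], Theorem 8.14}]\label{zucker}
Let $G$ be the automorphism group of a \fr structure with age $\mathcal{K}$. Then $M(G)$ is metrizable iff all members of $\mathcal{K}$ have finite Ramsey degree, iff $\mathcal{K}$ has a reasonable precompact \fr expansion with the Ramsey and expansion properties.
\end{theorem}

When these conditions hold, $M(G)$ has a comeager orbit, i.e.\ $G$ has the \emph{generic point property} [Z]. Ben Yaacov, Melleray and Tsankov [BMT] extended this implication to all Polish groups.

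Theorem \ref{zucker} leaves open which structures satisfy its conditions. The main case of interest is that of $\omega$-categorical structures, whose automorphism groups are \emph{oligomorphic}: they have finitely many orbits on $k$-tuples for each $k$. There are broad positive results, among them the Ne\v{s}et\v{r}il--R\"odl theorem [NR], its extension by Hubi\v{c}ka and Ne\v{s}et\v{r}il [HN2], and Ivanov's theorem on $\omega$-stable structures [I]. It was asked in [BPT] and [MNT], and conjectured in [NVT], that the conditions always hold in the $\omega$-categorical case.

Three kinds of counterexample have been found. Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il [EHN] used orientations of Hrushovski's sparse graphs. Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il [BHJN] used parity in Boolean algebras and in vector spaces with a bilinear form. Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y [BHK] used two trees with a common set of levels, and obtained an example which is homogeneous in a finite relational language; see also [CFKP]. All three rest on algebraic dependence. In the first two it occurs among the points of the structure. In the third it occurs among imaginary elements, the nodes and levels of the trees.

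One might therefore hope to repair the conjecture by excluding such dependence. Write $G_A$ and $G_{\{A\}}$ for the pointwise and setwise stabilizers of a set $A$. We say that a closed oligomorphic group $G$ has \emph{trivial geometry} if it has the following two properties.
\begin{itemize}
\item \emph{No algebraicity}: for every finite $A$, all orbits of $G_A$ outside $A$ are infinite.
\item \emph{Weak elimination of imaginaries}: for every open subgroup $V\leq G$ there is a finite $A$ with $G_A\leq V\leq G_{\{A\}}$.
\end{itemize}
The first property alone is no real restriction, since it can be arranged by replacing each point with an infinite equivalence class. Together, the two say that finite sets account for the open subgroups of $G$ just as they do for $S_\infty$. They hold for the rational order, the random graph, the Henson graphs and the generic partial order, all of which have metrizable universal minimal flows. They also control the other kinds of dynamics of $G$ very tightly. Its irreducible unitary representations are induced from the groups $G_{\{A\}}$ (Tsankov [T]), and its invariant random vertex colorings obey de Finetti's theorem (Jahel and Tsankov [JT]).

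Our main theorem shows that the repaired conjecture is false, already for colorings of vertices. Directed graphs have no loops, but may have pairs of opposite arcs.

\begin{theorem}\label{main}
For every $n$ there is a countably infinite $\omega$-categorical directed graph $\K$ such that $G=\aut{\K}$ has the following properties.
\begin{enumerate}
\item $G$ has trivial geometry and is topologically simple. Every isomorphism between induced subgraphs of $\K$ with at most $n$ vertices extends to an element of $G$.
\item A vertex has infinite Ramsey degree. In particular, $M(G)$ is not metrizable.
\item $G$ has a metrizable, minimal, strongly proximal flow in which every orbit is meager. In particular, $G$ does not have the generic point property.
\item No subgroup of $G$ with finitely many orbits on vertices is amenable. Consequently, the automorphism group of any $\omega$-categorical expansion of $\K$ is non-amenable and has non-metrizable universal minimal flow.
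\end{enumerate}
\end{theorem}

To our knowledge, this is the first oligomorphic group with trivial geometry and non-metrizable universal minimal flow. The second theorem shows that such groups approximate every group with trivial geometry.

\begin{theorem}\label{dense}
Let $G_0$ be a closed oligomorphic group with trivial geometry, and let $n\in\mathbb{N}$. There is a closed oligomorphic subgroup $G\leq G_0$ with trivial geometry and with the same orbits as $G_0$ on $n$-tuples, such that no oligomorphic subgroup of $G$ is amenable. In particular, $M(G)$ is not metrizable.
\end{theorem}

Taking $G_0=S_\infty$ gives $n$-transitive examples. More generally, trivial geometry together with complete knowledge of the orbits on tuples of bounded length is never enough to guarantee that $M(G)$ is metrizable.

The construction is elementary. We consider hypergraphs whose edges have $m$ vertices and carry a sign, and we require that every nonempty finite set of edges has at least $m$ vertices which see only one sign. Having one such vertex guarantees a coloring in which each edge contains a vertex of its own sign. Having $m$ of them makes the requirement invisible to tuples of length at most $m/2$, so it can be imposed for infinitely many $m$ at once without losing $\omega$-categoricity. The main work is to show that it creates no imaginaries.

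Several ingredients are borrowed. The coloring argument is the pure literal rule of Davis and Putnam [DP]. Building an $\omega$-categorical structure as the generic model of a class closed under inverse homomorphisms goes back to Cherlin, Shelah and Shi [CSS]; for the finite index criterion that we use, see [HN1] and [BHM]. Letting arities grow in order to keep $\omega$-categoricity is familiar from an example of Cherlin and Hrushovski, and coding by tournaments is due to Henson [He]. The idea of ruling out amenable subgroups and comeager orbits by means of a flow of solutions to a combinatorial problem comes from [EHN].

Section 2 collects the background on dynamics and on open subgroups. In section 3 we build $\K$, and in section 4 we show that its geometry is trivial. Section 5 completes the proof of Theorem \ref{main}, and section 6 proves Theorem \ref{dense}. Section 7 discusses what remains open.

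\section{Preliminaries}

In this section, $G$ is a closed oligomorphic group of permutations of a countably infinite set $\Omega$. All permutation groups carry the topology of pointwise convergence. The \emph{canonical structure} of $G$ has universe $\Omega$ and one relation for each orbit of injective tuples. It is a \fr structure with automorphism group $G$, and Ramsey degrees always refer to its age. See [C] for background on oligomorphic groups.

\subsection{Flows and Ramsey Degrees}

As in [Z], groups act on flows on the right. For a flow $Z$, the space $P(Z)$ of Radon probability measures is again a flow, and it is metrizable if $Z$ is. A topological group is \emph{amenable} if each of its flows carries an invariant probability measure. A flow $Z$ is \emph{strongly proximal} if every orbit closure in $P(Z)$ contains a point mass. We will use two known facts.
\begin{itemize}
\item For every flow $Z$, the flow $P(Z)$ has a minimal strongly proximal subflow. Indeed, a minimal closed convex invariant subset of $P(Z)$ is strongly proximal ([G], Chapter III), and so are its subflows.
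\item If a Polish group has the generic point property, then each of its minimal flows has a comeager orbit ([AKL], Proposition 14.1).
\end{itemize}

Suppose $G$ is transitive. A set $S\subseteq\Omega$ is \emph{syndetic} if there is a finite $F\subseteq \Omega$ such that $g(F)\cap S\neq\emptyset$ for all $g\in G$. A vertex has Ramsey degree at least $k$ iff $\Omega$ can be partitioned into $k$ syndetic sets ([Z], section 4).

\begin{lemma}\label{amensub}
If $M(G)$ is metrizable, then $G$ has an amenable oligomorphic subgroup.
\end{lemma}

\begin{proof}
Apply Theorem \ref{zucker} to the canonical structure, and let $H\leq G$ be the automorphism group of the limit of the expansion class. It is oligomorphic by precompactness. By the Ramsey property and [KPT], it has a fixed point in each of its flows.
\end{proof}

\subsection{Algebraicity, Imaginaries, and Zigzags}

Assume that $G$ has no algebraicity. Neumann's separation lemma (see [C]) then gives the following: if $C,P,D$ are finite and $P\cap C=\emptyset$, there is $h\in G_C$ with $h(P)\cap D=\emptyset$.

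Let $A,B\subseteq\Omega$ be finite, put $C=A\cap B$, and let $g\in G_C$. An \emph{$(A,B)$-zigzag for $g$} is a sequence of maps $f_1,\dots,f_\ell: A\cup B\rightarrow\Omega$, with $\ell\geq 2$ even, such that each $f_j$ extends to an element of $G$ and
\begin{equation}\label{zig}
\begin{aligned}
f_1|_A&=\mathrm{id}_A, &\qquad f_j|_B&=f_{j+1}|_B\quad\text{for odd } j<\ell,\\
f_\ell|_A&=g|_A, & f_j|_A&=f_{j+1}|_A\quad\text{for even } j<\ell.
\end{aligned}
\end{equation}
Such a zigzag exists iff $g\in\langle G_A,G_B\rangle$. Indeed, if $g_j\in G$ extends $f_j$, then each factor of
$$g=g_1(g_1^{-1}g_2)\cdots(g_{\ell-1}^{-1}g_\ell)(g_\ell^{-1}g)$$
lies in $G_A$ or $G_B$. Conversely, the partial products of an alternating word in $G_A$ and $G_B$ give a zigzag.

\begin{prop}\label{criterion}
If $G$ has no algebraicity, the following are equivalent:
\begin{enumerate}
\item $G$ has trivial geometry,
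\item $\langle G_A,G_B\rangle=G_{A\cap B}$ for all finite $A,B$,
\item for all finite $A,B$, every $g\in G_{A\cap B}$ with $g(A)\cap A=A\cap B$ has an $(A,B)$-zigzag.
\end{enumerate}
\end{prop}

\begin{proof}
$(1\Rightarrow 2)$ Put $V=\langle G_A,G_B\rangle$, and find a finite $D$ with $G_D\leq V\leq G_{\{D\}}$. Since $D$ is invariant under $G_A$ and $G_B$, we have $D\subseteq A\cap B$. Hence $G_{A\cap B}\leq V$, and the other inclusion is clear.

$(2\Rightarrow 1)$ Given an open subgroup $V$, choose $A$ of least size with $G_A\leq V$. For $g\in V$ we have $G_{g(A)}\leq V$, so $G_{A\cap g(A)}\leq V$, and therefore $g(A)=A$.

$(2\Rightarrow 3)$ is clear. For $(3\Rightarrow 2)$, put $C=A\cap B$ and fix $g\in G_C$. Choose $h\in G_C$ moving $A\setminus C$ off $A\cup g(A)$. Then (3) applies to both $h$ and $h^{-1}g$, so $g\in\langle G_A,G_B\rangle$.
\end{proof}

\begin{lemma}\label{simple}
If $G$ is transitive and has trivial geometry, then $G$ is topologically simple.
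\end{lemma}

\begin{proof}
Let $N$ be a nontrivial normal subgroup. The $N$-orbit of a point $d$ is invariant under the stabilizer of $d$, so it is infinite or equal to $\{d\}$. The latter is impossible, by transitivity and normality. Given a finite $A$, find a finite $D$ with $G_D\leq NG_A\leq G_{\{D\}}$. Then $D$ is $N$-invariant, hence empty. So $NG_A=G$ for all $A$, which means that $N$ is dense.
\end{proof}

\section{The Generic Structure}

Let $L$ be a relational language with finitely many symbols of each arity, all arities being at least $2$. In every $L$-structure that we consider, relations hold only on injective tuples. Structures are written $\X,\Y,\dots$ and their universes $X,Y,\dots$. A \emph{homomorphism} is a map which preserves the relations. Two distinct vertices are \emph{adjacent} if they occur together in a tuple of some relation, and a structure is \emph{irreducible} if any two of its vertices are adjacent. A homomorphism defined on an irreducible structure is injective, and the vertices of its image are pairwise adjacent.

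Fix $n\geq 2$, and put $I=\{m\in\mathbb{N}: m\geq 2n\}$. A \emph{system of templates} consists of finite irreducible $L$-structures $\T_m^\eps$, for $m\in I$ and $\eps\in\{+,-\}$, such that
\begin{itemize}
\item $|T_m^\eps|\geq m^2$,
\item there is no homomorphism $\T_m^\eps\rightarrow\T_{m'}^{\eps'}$ unless $(m,\eps)=(m',\eps')$.
\end{itemize}
We will use two such systems.
\begin{itemize}
\item[(D)] $L$ has one binary symbol. Henson [He] constructed an infinite set of finite tournaments, none of which embeds into another. A homomorphism between tournaments is an embedding, so we may take the $\T_m^\eps$ to be distinct, sufficiently large members of this set.
\item[(H)] $L$ has a symbol $R_m^\eps$ of arity $m^2$ for each $(m,\eps)$, and $\T_m^\eps$ consists of a single $R_m^\eps$-tuple.
\end{itemize}
Unless we say otherwise, sections 3, 4 and 5 apply to any system of templates.

\subsection{Signed Edges}

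An \emph{$m$-edge} of a structure $\X$ is a pair $(S,\eps)$, where $S$ is an $m$-element subset of the image of some homomorphism $\T_m^\eps\rightarrow\X$. We call $\eps$ the \emph{sign} of the edge, and write $\E_m(\X)$ for the set of $m$-edges. For a finite $E\subseteq\E_m(\X)$ and a vertex $v$, put
$$\sigma_E(v)=\{\eps: v\in S\text{ for some }(S,\eps)\in E\}.$$
The vertex $v$ is \emph{pure} in $E$ if $|\sigma_E(v)|=1$. Let $p(E)$ be the number of pure vertices. We call $\X$ \emph{good} if
$$p(E)\geq m\quad\text{for all } m\in I\text{ and all finite nonempty } E\subseteq\E_m(\X).$$
Clearly a structure is good iff all its finite substructures are.

\begin{lemma}\label{fold}
If $f:\X\rightarrow\Y$ is a homomorphism and $\Y$ is good, then $\X$ is good.
\end{lemma}

\begin{proof}
Let $E\subseteq\E_m(\X)$ be finite and nonempty. As the templates are irreducible, $f$ maps $m$-edges to $m$-edges of the same sign. If $w$ is pure in $f(E)$, choose $v$ in an edge of $E$ with $f(v)=w$. Then $\emptyset\neq\sigma_E(v)\subseteq\sigma_{f(E)}(w)$, so $v$ is pure in $E$. Hence $p(E)\geq p(f(E))\geq m$.
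\end{proof}

A \emph{$k$-rooted structure} is a pair $(\X,\bar a)$, where $\X$ is good and $\bar a$ is an injective $k$-tuple in $X$; we allow $k=0$. Suppose $(\X,\bar a)$ and $(\Y,\bar b)$ are $k$-rooted and $\bar a\mapsto\bar b$ is an isomorphism of the induced substructures. Their \emph{free amalgam} is obtained from the disjoint union by identifying $\bar a$ with $\bar b$. We call two $k$-rooted structures \emph{compatible} if their free amalgam is defined and good. Let $\comp{\X,\bar a}$ be the class of finite $k$-rooted structures compatible with $(\X,\bar a)$.

\begin{prop}\label{finite}
For each $k$, there are only finitely many classes $\comp{\X,\bar a}$ with $(\X,\bar a)$ a $k$-rooted structure. If $k\leq n$, then $\comp{\X,\bar a}$ depends only on the quantifier-free type of $\bar a$.
\end{prop}

\begin{proof}
Consider a free amalgam of good structures $\X$ and $\Y$ over $\bar a=(a_1,\dots,a_k)$. A set of pairwise adjacent vertices lies in $X$ or in $Y$, so the set of $m$-edges of the amalgam is $\E_m(\X)\cup\E_m(\Y)$. Thus the amalgam is good iff $p(E\cup E')\geq m$ for all $m\in I$ and all finite nonempty $E\subseteq\E_m(\X)$ and $E'\subseteq\E_m(\Y)$. Write $q(E)$ for the number of pure vertices of $E$ outside $\bar a$. Then
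\begin{equation}\label{count}
p(E\cup E')=q(E)+q(E')+\big|\{i\leq k: |\sigma_E(a_i)\cup\sigma_{E'}(a_i)|=1\}\big|.
\end{equation}
Both $q(E)$ and $q(E')$ are at least $m-k$. So the required inequality is automatic when $m\geq 2k$. If $k\leq n$, this covers all $m\in I$.

For $m<2k$, define the \emph{trace} of $E$ to be
$$\big(\sigma_E(a_1),\dots,\sigma_E(a_k),\min(q(E),m)\big).$$
By \eqref{count}, the traces of $E$ and $E'$ determine whether $p(E\cup E')\geq m$. Hence $\comp{\X,\bar a}$ is determined by the quantifier-free type of $\bar a$ and, for each $m\in I$ below $2k$, the set of traces of finite nonempty subsets of $\E_m(\X)$. There are finitely many possibilities for these data.
\end{proof}

\subsection{The Limit and its Orbits}

We build a countable good structure $\K$ with the following \emph{extension property}:
\begin{itemize}
\item if $(\Y,\bar b)\in\comp{\K,\bar a}$, then some embedding $\Y\rightarrow\K$ sends $\bar b$ to $\bar a$.
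\end{itemize}
List, each infinitely often, all pairs consisting of an injective tuple $\bar a$ from $\mathbb{N}$ and an isomorphism type of finite rooted structure $(\Y,\bar b)$. Start with the empty structure $\K_0$. At step $s$, consider the $s$-th pair. If $\bar a$ lies in $K_s$ and $(\Y,\bar b)\in\comp{\K_s,\bar a}$, let $\K_{s+1}\supseteq\K_s$ be the free amalgam, realized on a subset of $\mathbb{N}$. Otherwise put $\K_{s+1}=\K_s$. Then $\K=\bigcup_s\K_s$ is as required.

From here until the end of section 5, we fix this $\K$ and put $G=\aut{\K}$. By \eqref{count} with $k=0$, a disjoint union of two good structures is good. So every finite good structure embeds into $\K$, and $K$ is infinite.

Let $\X\subseteq\K$ be finite and contain the injective tuple $\bar a$. The free amalgam of $\K$ and a copy of $\X$ over $\bar a$ maps homomorphically onto $\K$, so Lemma \ref{fold} gives
\begin{equation}\label{self}
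(\X,\bar a)\in\comp{\K,\bar a}.
\end{equation}
As $\X$ grows, the classes $\comp{\X,\bar a}$ decrease, and their intersection is $\comp{\K,\bar a}$. By Proposition \ref{finite}, we therefore have $\comp{\X,\bar a}=\comp{\K,\bar a}$ for some finite $\X$. We call such an $\X$ \emph{decisive} for $\bar a$, or for the set that $\bar a$ enumerates.

\begin{lemma}\label{decisive}
If $\X$ is decisive for $\bar a$ and $f:\X\rightarrow\K$ is an embedding, then $\comp{\K,f(\bar a)}=\comp{\K,\bar a}$.
\end{lemma}

\begin{proof}
Put $\bar c=f(\bar a)$. We have $\comp{\K,\bar c}\subseteq\comp{f(\X),\bar c}=\comp{\K,\bar a}$. For the other inclusion, take a member of $\comp{\K,\bar a}$. By the extension property we may assume it is $(\Y,\bar a)$ with $\Y\subseteq\K$. For every finite $\X'\subseteq\K$ containing $\bar c$, \eqref{self} and the first inclusion give
$$(\X',\bar c)\in\comp{\K,\bar c}\subseteq\comp{\K,\bar a}\subseteq\comp{\Y,\bar a}.$$
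Compatibility is symmetric, so $(\Y,\bar a)\in\comp{\X',\bar c}$ for all such $\X'$. Hence $(\Y,\bar a)\in\comp{\K,\bar c}$.
\end{proof}

\begin{prop}\label{orbits}
The group $G$ is oligomorphic and has no algebraicity. Moreover:
\begin{enumerate}
\item if $\X$ is decisive for $A$ and $f:\X\rightarrow\K$ is an embedding, then $f|_A$ extends to an element of $G$,
\item every isomorphism between substructures of $\K$ of size at most $n$ extends to an element of $G$; in particular, $G$ is transitive.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the maps $\bar a\mapsto\bar c$ between injective tuples with $\comp{\K,\bar a}=\comp{\K,\bar c}$. These are partial isomorphisms, and we show that they form a back-and-forth system. Given such a map and a vertex $x$ outside $\bar a$, let $\X$ be decisive for $(\bar a,x)$. By \eqref{self}, $(\X,\bar a)\in\comp{\K,\bar c}$, so there is an embedding $f:\X\rightarrow\K$ with $f(\bar a)=\bar c$. By Lemma \ref{decisive}, the map $(\bar a,x)\mapsto(\bar c,f(x))$ is in the system. The other direction is symmetric.

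Hence each of these maps extends to an automorphism. Now (1) follows from Lemma \ref{decisive}, while (2) and oligomorphicity follow from Proposition \ref{finite}.

Finally, let $A$ be finite, let $x\notin A$, and let $\X$ be decisive for $A\cup\{x\}$. Let $\Y$ consist of $r$ copies of $\X$, freely amalgamated over $A$. The free amalgam of $\K$ and $\Y$ over $A$ maps homomorphically to $\K$, so it is good, and $\Y$ embeds into $\K$ over $A$. By (1), the $r$ images of $x$ lie in the $G_A$-orbit of $x$. As $r$ is arbitrary, this orbit is infinite.
\end{proof}

\section{Open Subgroups}

To verify condition (3) of Proposition \ref{criterion}, we attach a long abstract zigzag to $\K$ by its two ends and show that the result is good. If some set of edges had too few pure vertices, we could cut the zigzag at a suitable place and fold the two halves back into $\K$ without increasing their number.

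\begin{theorem}\label{geometry}
$G$ has trivial geometry.
\end{theorem}

\begin{proof}
Fix finite $A,B\subseteq K$, put $C=A\cap B$, and let $g\in G_C$ satisfy $g(A)\cap A=C$. Let $\X\subseteq\K$ be decisive for $A\cup B$, and fix an even number
$$\ell>2^{|X|+2}+|X|+1.$$
Put $\X_0=\K$, and take disjoint new copies $\X_1,\dots,\X_\ell$ of $\X$, with isomorphisms $\phi_i:\X\rightarrow\X_i$. Glue these $\ell+1$ \emph{pieces} together by making exactly the identifications required by \eqref{zig}, with $\phi_i$ in place of $f_i$. Let $\K^+$ be the resulting structure, whose relations are the unions of those of the pieces.

We think of the pieces as arranged in a cycle. The vertices of $C$ lie in all pieces and are fixed by all $\phi_i$. Since $A\setminus C$ and $g(A\setminus C)$ are disjoint, every other vertex lies in one piece or in two cyclically consecutive pieces. Any two pieces induce the same structure on their intersection, so each piece is a substructure of $\K^+$. For $1\leq j<\ell$, put $P_j=(X_j\cap X_{j+1})\setminus C$. These sets are pairwise disjoint.

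Adjacent vertices of $\K^+$ lie in a common piece. In a cycle of length at least $4$, any pairwise intersecting family of vertices and edges has a common vertex. It follows that any set of pairwise adjacent vertices of $\K^+$ lies in a single piece, and hence
\begin{equation}\label{pieces}
\E_m(\K^+)=\E_m(\K)\cup\phi_1(\E_m(\X))\cup\dots\cup\phi_\ell(\E_m(\X))\qquad\text{for all } m\in I.
\end{equation}

\begin{claim}
$\K^+$ is good.
\end{claim}

Suppose that $E\subseteq\E_m(\K^+)$ is finite and nonempty, with $p(E)<m$. Since $\K$ is good, $\X$ must have an $m$-edge, and so $m\leq|X|$. Using \eqref{pieces}, write
$$E=E_0\cup\phi_1(E_1)\cup\dots\cup\phi_\ell(E_\ell),$$
where $E_0\subseteq\E_m(\K)$ and $E_1,\dots,E_\ell\subseteq\E_m(\X)$. We choose $1\leq j<\ell$ such that
\begin{enumerate}
\item[(i)] $E_{j+1}\subseteq E_1\cup\dots\cup E_j$,
\item[(ii)] $E_j\subseteq E_{j+1}\cup\dots\cup E_\ell$,
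\item[(iii)] no vertex of $P_j$ is pure in $E$.
\end{enumerate}
Whenever (i) fails, the union $E_1\cup\dots\cup E_j$ grows at the next step. So (i) fails for at most $|\E_m(\X)|\leq 2^{|X|+1}$ values of $j$. The same bound holds for (ii), by reading the sequence backwards. Condition (iii) fails for at most $p(E)<|X|$ values. By the choice of $\ell$, a suitable $j$ exists.

Define embeddings $\psi_i:\X_i\rightarrow\K$ by
$$\psi_0=\mathrm{id}_K,\qquad \psi_i=\phi_i^{-1}\ \text{ for } 1\leq i\leq j,\qquad \psi_i=g\circ\phi_i^{-1}\ \text{ for } j<i\leq\ell.$$
If $v\notin P_j$, then all the maps $\psi_i$ defined at $v$ take the same value there. This follows from the gluing equations and the fact that $g$ fixes $C$ pointwise. Call this value $\psi(v)$. Applying each $\psi_i$ to the corresponding part of $E$, we obtain the finite nonempty set
$$F=E_0\cup(E_1\cup\dots\cup E_j)\cup g(E_{j+1}\cup\dots\cup E_\ell)\subseteq\E_m(\K).$$

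Let $w$ be pure in $F$. There are an index $i$ and a vertex $v\in X_i$, lying in an edge of $E$, with $\psi_i(v)=w$. We check that
\begin{equation}\label{signs}
\sigma_E(v)\subseteq\sigma_F(w).
\end{equation}
If $v\notin P_j$, then every edge of $E$ through $v$ is mapped to an edge of $F$ of the same sign through $\psi(v)=w$. If $v\in P_j$, then $v=\phi_j(x)=\phi_{j+1}(x)$ for some $x\in X$, and $w$ is either $x$ or $g(x)$. As $v$ lies in no piece other than $\X_j$ and $\X_{j+1}$, we have $\sigma_E(v)=\sigma_{E_j\cup E_{j+1}}(x)$. Now (i) gives $E_j\cup E_{j+1}\subseteq F$, and (ii) gives $g(E_j\cup E_{j+1})\subseteq F$. So $\sigma_E(v)$ is contained in both $\sigma_F(x)$ and $\sigma_F(g(x))$. This proves \eqref{signs}.

Since $\sigma_E(v)\neq\emptyset$, it follows that $v$ is pure in $E$. By (iii), $v\notin P_j$, and so $w=\psi(v)$. Thus every pure vertex of $F$ is the image under $\psi$ of a pure vertex of $E$. We get $p(F)\leq p(E)<m$, although $\K$ is good. The claim follows.

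\medskip
Let $\Y$ be the substructure of $\K^+$ on $X_1\cup\dots\cup X_\ell$. Then $\K^+$ is the free amalgam of $\K$ and $\Y$ over $A\cup g(A)$. By the claim and the extension property, there is an embedding $e:\Y\rightarrow\K$ fixing $A\cup g(A)$ pointwise. By Proposition \ref{orbits} (1), each map $f_i=(e\circ\phi_i)|_{A\cup B}$ extends to an element of $G$. So $f_1,\dots,f_\ell$ is an $(A,B)$-zigzag for $g$, and Proposition \ref{criterion} applies.
\end{proof}

\section{Non-metrizability of $M(G)$}

For $m\in I$, let $Z_m$ be the set of colorings $\chi:K\rightarrow\{+,-\}$ such that every $m$-edge $(S,\eps)$ of $\K$ has a vertex $v\in S$ with $\chi(v)=\eps$. This is a closed subset of $\{+,-\}^K$, invariant under the action $(\chi\cdot g)(v)=\chi(g(v))$.

\begin{lemma}\label{color}
$Z_m$ is nonempty. If $\chi\in Z_m$, then every copy of $\T_m^\eps$ in $\K$ has fewer than $m$ vertices whose color is not $\eps$.
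\end{lemma}

\begin{proof}
By compactness it is enough to satisfy a finite set $E$ of $m$-edges, and we use induction on $|E|$. If $E\neq\emptyset$, there are a vertex $v$ and a sign $\eps$ with $\sigma_E(v)=\{\eps\}$. Take a coloring which satisfies the edges of $E$ avoiding $v$, and recolor $v$ with $\eps$. The new coloring satisfies $E$.

For the second statement, note that any $m$ vertices of a copy of $\T_m^\eps$ form an edge of sign $\eps$.
\end{proof}

Put $Z=\prod_{m\in I}Z_m$. This is a metrizable $G$-flow, and we write its points as $z=(z_m)_{m\in I}$. To compare different coordinates, we use the \emph{Cartesian product} $\X\cp\Y$. Its universe is $X\times Y$, each fiber $X\times\{y\}$ carries a copy of $\X$, each fiber $\{x\}\times Y$ carries a copy of $\Y$, and there are no other relations.

\begin{lemma}\label{product}
If $\X$ is good and has no $m$-edges, then $\X\cp\T_m^\eps$ is good. For $m'\neq m$, it has $m'$-edges only if $\X$ does.
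\end{lemma}

\begin{proof}
A set of pairwise adjacent vertices of the product lies in a single fiber. There are no homomorphisms between distinct templates. Hence all $m$-edges of the product have sign $\eps$, and a nonempty set of them has at least $m$ pure vertices. For $m'\neq m$, the $m'$-edges of the product are those of the pairwise disjoint copies of $\X$. A finite nonempty set of them has at least $m'$ pure vertices in each copy that it meets.
\end{proof}

Starting from one point and applying Lemma \ref{product} repeatedly, we see that the \emph{grid}
$$\T_{m_1}^{\eps_1}\cp\cdots\cp\T_{m_k}^{\eps_k}$$
is good whenever $m_1,\dots,m_k\in I$ are distinct. So it embeds into $\K$. For each $i$, a copy of the grid is partitioned into copies of $\T_{m_i}^{\eps_i}$, each with at least $m_i^2$ vertices. Lemma \ref{color} gives:
\begin{itemize}
\item[$(*)$] For every $z\in Z$ and $i\leq k$, in every copy of the grid in $\K$, the proportion of vertices $v$ with $z_{m_i}(v)\neq\eps_i$ is less than $1/m_i$.
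\end{itemize}

\begin{prop}\label{degree}
A vertex has infinite Ramsey degree.
\end{prop}

\begin{proof}
Fix $z\in Z$, a number $k$, and distinct $m_1,\dots,m_k\in I$ greater than $k$. Color $v\in K$ by $(z_{m_1}(v),\dots,z_{m_k}(v))$. As $\sum_i 1/m_i<1$, $(*)$ shows that the color $(\eps_1,\dots,\eps_k)$ appears in every copy of the corresponding grid. So all $2^k$ color classes are syndetic.
\end{proof}

For $\mu\in P(Z)$ and $v\in K$, put
$$\pi_m(\mu,v)=\mu(\{z: z_m(v)=+\}),\qquad \pi(\mu,v)=(\pi_m(\mu,v))_{m\in I}\in[0,1]^I.$$
The map $\pi$ is continuous in $\mu$, and $\pi(\mu\cdot g,v)=\pi(\mu,g(v))$.

\begin{prop}\label{amenable}
If $H\leq G$ has finitely many orbits on $K$, then $Z$ has no $H$-invariant probability measure. In particular, $H$ is not amenable.
\end{prop}

\begin{proof}
Suppose $\mu$ is $H$-invariant. Each function $\pi_m(\mu,\cdot)$ is constant on each of the finitely many $H$-orbits. By the pigeonhole principle, there are distinct $m,m'\in I$ with
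$$|\pi_m(\mu,v)-\pi_{m'}(\mu,v)|\leq 1/2\qquad\text{for all } v\in K.$$
Take a copy of $\T_m^+\cp\T_{m'}^-$ in $\K$, and integrate $(*)$ with respect to $\mu$. Since $m,m'\geq 4$, the average of $\pi_m(\mu,\cdot)$ over this copy exceeds $3/4$, while that of $\pi_{m'}(\mu,\cdot)$ is less than $1/4$. This is a contradiction.
\end{proof}

It remains to rule out comeager orbits. The reason they do not exist is that a fixed finite set imposes no constraint on the coordinates $z_m$ with $m$ large.

\begin{lemma}\label{steer}
Let $F\subseteq K$ be finite and nonempty. For all large enough $m\in I$, all $\mu\in P(Z)$ and both signs $\eps$, there is $g\in G$ such that
$$\mu(\{z: z_m(g(v))=\eps\text{ for all } v\in F\})>1/2.$$
\end{lemma}

\begin{proof}
Let $\X$ be decisive for $F$, and let $m>2|X|$. Then $\X$ has no $m$-edges, so by Lemma \ref{product} there is a copy of $\X\cp\T_m^\eps$ in $\K$. For each $z\in Z$, fewer than $m|X|$ vertices $v$ of this copy have $z_m(v)\neq\eps$. There are at least $m^2>2m|X|$ disjoint fibers of the form $X\times\{y\}$, so $z_m$ is constantly $\eps$ on more than half of them. Integrating, we find one such fiber on which $z_m$ is constantly $\eps$ with $\mu$-probability greater than $1/2$. By Proposition \ref{orbits} (1), this fiber contains $g(F)$ for some $g\in G$.
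\end{proof}

\begin{prop}\label{meager}
In every minimal subflow $W$ of $P(Z)$, all orbits are meager.
\end{prop}

\begin{proof}
Fix $v_0\in K$. For $t\in[0,1]^I$, consider the closed set $W_t=\{\mu\in W:\pi(\mu,v_0)=t\}$. The orbit of any $\mu\in W$ is contained in the countable union $\bigcup_{v\in K}W_{\pi(\mu,v)}$. So it is enough to show that each $W_t$ has empty interior in $W$.

Suppose $W_t$ has nonempty interior. By minimality and compactness, there are $g_1,\dots,g_r\in G$ such that each $\nu\in W$ has $\nu\cdot g_i\in W_t$ for some $i$. Put $F=\{g_1(v_0),\dots,g_r(v_0)\}$ and fix $\mu\in W$. Taking $\nu=\mu\cdot g$, we see that for every $g\in G$ there is $v\in F$ with $\pi(\mu,g(v))=t$.

Now apply Lemma \ref{steer} for some large $m$, with $\eps=+$ if $t_m\leq 1/2$ and $\eps=-$ otherwise. We obtain $g\in G$ with $\pi_m(\mu,g(v))\neq t_m$ for all $v\in F$, a contradiction.
\end{proof}

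\begin{proof}[Proof of Theorem \ref{main}]
We may assume $n\geq 2$. Use the system of templates (D), so that $\K$ is a directed graph. It is $\omega$-categorical by Proposition \ref{orbits} and the Ryll-Nardzewski theorem. Item (1) follows from Proposition \ref{orbits}, Theorem \ref{geometry} and Lemma \ref{simple}. Item (2) follows from Proposition \ref{degree} and Theorem \ref{zucker}. For (3), apply Proposition \ref{meager} to a minimal strongly proximal subflow of $P(Z)$. Item (4) follows from Proposition \ref{amenable} and Lemma \ref{amensub}.
\end{proof}

\section{Superpositions}

We deduce Theorem \ref{dense} by superposing an $n$-transitive example on the given group. For this we need to put zigzags in general position.

Let $f_1,\dots,f_\ell$ be an $(A,B)$-zigzag for $g$, and put $C=A\cap B$. Its \emph{blocks} are $P_0=A\setminus C$ and the sets $P_j=f_j(B\setminus C)$ for odd $j$ and $P_j=f_j(A\setminus C)$ for even $j$, where $1\leq j\leq\ell$. Each $f_j$ fixes $C$ pointwise, and its image is the disjoint union of $C$, $P_{j-1}$ and $P_j$. We call the zigzag \emph{disjoint} if its blocks are pairwise disjoint.

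\begin{lemma}\label{disjoint}
Let $G$ have trivial geometry, let $A,B$ be finite with $C=A\cap B$, and let $g\in G_C$ satisfy $g(A)\cap A=C$. Then $g$ has a disjoint $(A,B)$-zigzag of every sufficiently large even length.
\end{lemma}

\begin{proof}
A zigzag exists by Proposition \ref{criterion}, and it can be lengthened by repeating its last term twice. The blocks $P_0$ and $P_\ell$ are disjoint by assumption. For $j=1,\dots,\ell-1$ in turn, choose $h\in G$ which fixes $C\cup P_{j-1}\cup P_{j+1}$ pointwise and moves $P_j$ off all the other blocks. Replace $f_j$ and $f_{j+1}$ by $h\circ f_j$ and $h\circ f_{j+1}$. This preserves \eqref{zig} and changes no block except $P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We may assume $n\geq 2$. Let $G_1$ be the group obtained in section 3 from the system of templates (H). It has trivial geometry by Theorem \ref{geometry}. All arities in (H) exceed $n$, so $G_1$ is $n$-transitive by Proposition \ref{orbits} (2).

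Let $\mathbf{M}_0$ and $\mathbf{M}_1$ be the canonical structures of $G_0$ and $G_1$, in disjoint languages $L_0$ and $L_1$. Their ages have strong amalgamation, since the groups have no algebraicity. We use their free superposition (see [B]). The finite $(L_0\cup L_1)$-structures whose reducts lie in the two ages form a \fr class with strong amalgamation, and the reducts of its limit $\mathbf{M}$ are isomorphic to $\mathbf{M}_0$ and $\mathbf{M}_1$. Identify these reducts with $\mathbf{M}_0$ and $\mathbf{M}_1$, and put $G=\aut{\mathbf{M}}=G_0\cap G_1$.

By homogeneity, two tuples lie in the same $G$-orbit iff they lie in the same $G_0$-orbit and in the same $G_1$-orbit. So $G$ is oligomorphic and has the same orbits as $G_0$ on $n$-tuples. It has no algebraicity, by strong amalgamation. No oligomorphic subgroup of $G$ is amenable, by Proposition \ref{amenable} applied to $G_1$. Hence $M(G)$ is not metrizable, by Lemma \ref{amensub}.

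It remains to check condition (3) of Proposition \ref{criterion}. Let $A$, $B$ and $g\in G$ be as in that condition. By Lemma \ref{disjoint}, $g$ has disjoint $(A,B)$-zigzags $(f_j^0)_j$ in $G_0$ and $(f_j^1)_j$ in $G_1$ of the same length. Let $Y_i$ be the union of the images of the maps $f_j^i$. By disjointness, the rule $f_j^1(x)\mapsto f_j^0(x)$ defines a bijection $Y_1\rightarrow Y_0$, which fixes $A\cup g(A)$ pointwise. Give $Y_0$ its own $L_0$-structure and the $L_1$-structure transported from $Y_1$. The resulting structure $\Y$ is in the age of $\mathbf{M}$ and agrees with $\mathbf{M}$ on $A\cup g(A)$. So there is an embedding $e:\Y\rightarrow\mathbf{M}$ fixing $A\cup g(A)$ pointwise. Each map $e\circ f_j^0$ is a partial isomorphism for both languages, and therefore extends to an element of $G$. These maps form an $(A,B)$-zigzag for $g$ in $G$.
\end{proof}

\section{Conclusion}

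The obstruction found here consists of infinitely many colorings, the $m$-th of which is forced by relations that are invisible on fewer than $m/2$ points. Unbounded arity is thus essential to the method. Our directed graphs have a finite binary language, but we obtain homogeneity in that language only for sets of bounded size. In particular, Theorem \ref{main} does not decide Question 1 of [BHK], which asks about Ramsey expansions of fully homogeneous structures in a finite binary language. It also leaves the following two problems open.

\begin{prob}
Suppose $\K$ is homogeneous in a finite relational language and $G=\aut{\K}$ has trivial geometry. Must $M(G)$ be metrizable?
\end{prob}

\begin{prob}
Is there an example as in Theorem \ref{main} whose theory does not have the strict order property?
\end{prob}

\begin{thebibliography}{BHJN}

\bibitem[AKL]{AKL} O. Angel, A. S. Kechris and R. Lyons, Random orderings and unique ergodicity of automorphism groups, \emph{J. Eur. Math. Soc.} 16 (2014).

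\bibitem[BMT]{BMT} I. Ben Yaacov, J. Melleray and T. Tsankov, Metrizable universal minimal flows of Polish groups have a comeagre orbit, \emph{Geom. Funct. Anal.} 27 (2017).

\bibitem[B]{B} M. Bodirsky, Ramsey classes: examples and constructions, in \emph{Surveys in Combinatorics 2015}, Cambridge University Press, 2015.

\bibitem[BHM]{BHM} M. Bodirsky, M. Hils and B. Martin, On the scope of the universal-algebraic approach to constraint satisfaction, \emph{Log. Methods Comput. Sci.} 8 (2012).

\bibitem[BHK]{BHK} M. Bodirsky, J. Hubi\v{c}ka and M. Kone\v{c}n\'y, A counterexample to the Ramsey expansion conjecture, arXiv:2612.28215.

\bibitem[BPT]{BPT} M. Bodirsky, M. Pinsker and T. Tsankov, Decidability of definability, \emph{J. Symbolic Logic} 78 (2013).

\bibitem[BHJN]{BHJN} S. Brenner, J. Hubi\v{c}ka, C. Jahel and J. Ne\v{s}et\v{r}il, Parity obstructions to precompact Ramsey expansions, arXiv:2611.38698.

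\bibitem[C]{C} P. J. Cameron, \emph{Oligomorphic Permutation Groups}, Cambridge University Press, 1990.

\bibitem[CFKP]{CFKP} R. Carnevale, R. Feller, L. Karl and M. Pinsker, Encodings into finitely homogeneous structures: Thomas' conjecture, arXiv:2612.46848.

\bibitem[CSS]{CSS} G. Cherlin, S. Shelah and N. Shi, Universal graphs with forbidden subgraphs and algebraic closure, \emph{Adv. in Appl. Math.} 22 (1999).

\bibitem[DP]{DP} M. Davis and H. Putnam, A computing procedure for quantification theory, \emph{J. ACM} 7 (1960).

\bibitem[EHN]{EHN} D. M. Evans, J. Hubi\v{c}ka and J. Ne\v{s}et\v{r}il, Automorphism groups and Ramsey properties of sparse graphs, \emph{Proc. London Math. Soc.} 119 (2019).

\bibitem[G]{G} S. Glasner, \emph{Proximal Flows}, Lecture Notes in Mathematics 517, Springer, 1976.

\bibitem[He]{He} C. W. Henson, Countable homogeneous relational structures and $\aleph_0$-categorical theories, \emph{J. Symbolic Logic} 37 (1972).

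\bibitem[HN1]{HN1} J. Hubi\v{c}ka and J. Ne\v{s}et\v{r}il, Universal structures with forbidden homomorphisms, in \emph{Logic Without Borders}, De Gruyter, 2015.

\bibitem[HN2]{HN2} J. Hubi\v{c}ka and J. Ne\v{s}et\v{r}il, All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms), \emph{Adv. Math.} 356 (2019).

\bibitem[I]{I} A. Ivanov, Topological dynamics of automorphism groups of countably categorical structures, arXiv:1412.6657.

\bibitem[JT]{JT} C. Jahel and T. Tsankov, Invariant measures on products and on the space of linear orders, \emph{J. \'Ec. polytech. Math.} 9 (2022).

\bibitem[KPT]{KPT} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \fr limits, Ramsey theory, and topological dynamics of automorphism groups, \emph{Geom. Funct. Anal.} 15 (2005).

\bibitem[MNT]{MNT} J. Melleray, L. Nguyen Van Th\'e and T. Tsankov, Polish groups with metrizable universal minimal flows, \emph{Int. Math. Res. Not.} (2016).

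\bibitem[NR]{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, Partitions of finite relational and set systems, \emph{J. Combin. Theory Ser. A} 22 (1977).

\bibitem[NVT]{NVT} L. Nguyen Van Th\'e, A survey on structural Ramsey theory and topological dynamics with the Kechris--Pestov--Todorcevic correspondence in mind, \emph{Zb. Rad. (Beogr.)} 17(25) (2015).

\bibitem[T]{T} T. Tsankov, Unitary representations of oligomorphic groups, \emph{Geom. Funct. Anal.} 22 (2012).

\bibitem[Z]{Z} A. Zucker, Topological dynamics of closed subgroups of $S_\infty$, arXiv:1404.5057; published as Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\end{thebibliography}
\end{document}
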